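\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\sat}{\textup{sat}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}

\title{Few cliques in $K_s$-saturated graphs:\\ stability for every $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $J_{n,s}$ be the join of a clique on $s-2$ vertices with an independent set on $n-s+2$ vertices. When $n$ is sufficiently large in terms of $s$, this graph is known to have far fewer $r$-cliques than any other $n$-vertex $K_s$-saturated graph. We prove stability results with no such restriction on $n$. Let $n\geq s>r\geq 3$, and let $G$ be an $n$-vertex $K_s$-saturated graph other than $J_{n,s}$.
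\begin{enumerate}[(a)]
\item $G$ has at least $\frac13(n-s-1)\binom{s-3}{r-2}$ more copies of $K_r$ than $J_{n,s}$. For all $n\geq s+2$, this is best possible apart from the factor $\frac13$, and the factor improves to $1-o(1)$ when $r/s\to1$.
\item $G$ has at least $2n-2s+1$ copies of $K_{s-1}$, and this is sharp for all $n\geq s+2$.
\end{enumerate}
Part (b) answers a question of Chakraborti and Loh completely for $r=s-1$.
\end{abstract}

\section{Introduction}

A graph is \emph{$K_s$-saturated} if it has no clique on $s$ vertices, while joining any two nonadjacent vertices produces one. Write $N_r(G)$ for the number of $r$-cliques of $G$. The least value of $N_r(G)$ over all $n$-vertex $K_s$-saturated graphs is denoted by
\[
\sat(n,K_r,K_s).
\]
The basic example is the join $J_{n,s}=K_{s-2}\vee\overline{K}_{n-s+2}$, for which
\[
N_r(J_{n,s})=f_{r,s}(n):=(n-s+2)\binom{s-2}{r-1}+\binom{s-2}{r}.
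\]
Erd\H{o}s, Hajnal, and Moon \cite{ehm} proved that $J_{n,s}$ is the unique extremal graph for $r=2$. Larger cliques were first counted by Kritschgau, Methuku, Tait, and Timmons \cite{kmtt}.

\begin{theorem}[Kritschgau, Methuku, Tait, Timmons]
If $s>r\geq3$ and $n$ is sufficiently large in terms of $s$, then
\[
\max\left\{\frac{\binom{s-2}{r-1}}{r-1}\,n-2\binom{s-2}{r-1},\
\frac{\binom{s-2}{r-1}+\binom{s-3}{r-2}}{r}\,n\right\}
\leq\sat(n,K_r,K_s)\leq f_{r,s}(n).
\]
\end{theorem}

Chakraborti and Loh \cite{cl} showed that for large $n$ the upper bound is exact, and that every other $K_s$-saturated graph exceeds it by at least $n/(4r^2)$. They asked for the second smallest value of $N_r(G)$. For large $n$, this was recently found by Cui and Ji \cite{cj}.

\begin{theorem}[Cui, Ji]\label{cui ji}
Let $s>r\geq3$ and let $n$ be sufficiently large in terms of $s$. If $G\not\cong J_{n,s}$ is an $n$-vertex $K_s$-saturated graph, then
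\begin{equation}\label{ideal}
N_r(G)\geq f_{r,s}(n)+(n-s-1)\binom{s-3}{r-2}.
\end{equation}
\end{theorem}

Equality in (\ref{ideal}) can occur for every $n\geq s+2$. Let $C$ be a $5$-cycle with one vertex blown up into an independent set of size $n-s-1$. Then $C$ is $K_3$-saturated, and it has $n-s-1$ more edges than the star of the same order. Since $J_{n,s}$ is the join of $K_{s-3}$ with that star, the $K_s$-saturated graph $K_{s-3}\vee C$ attains (\ref{ideal}).

The proofs in \cite{cl,cj} assign private cliques to all vertices outside an exceptional set, and $n$ has to be large for that set to be negligible. We use a different method, which applies to all values of the parameters. Throughout, $\binom ab=0$ unless $0\leq b\leq a$.

\begin{theorem}\label{main}
Let $n\geq s>r\geq3$. If $G\not\cong J_{n,s}$ is an $n$-vertex $K_s$-saturated graph, then
\[
N_r(G)\geq f_{r,s}(n)+\frac{n-s-1}{3}\left(\binom{s-3}{r-2}+\binom{s-4}{r-3}+\binom{s-5}{r-4}\right).
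\]
\end{theorem}

No such $G$ exists when $n=s$, so the added term is nonnegative and $f_{r,s}(n)$ is always the minimum. By the construction above, Theorem \ref{main} determines the gap between the two smallest values of $N_r(G)$ to within a factor of $3$ for all $r$, $s$, and $n\geq s+2$. When $r/s\to1$ the three binomial coefficients are asymptotically equal, so the gap is determined asymptotically, uniformly in $n$. For the largest cliques we determine it exactly.

\begin{theorem}\label{top}
Let $n\geq s\geq3$. If $G\not\cong J_{n,s}$ is an $n$-vertex $K_s$-saturated graph, then
\[
N_{s-1}(G)\geq 2n-2s+1.
\]
That is, (\ref{ideal}) holds for every $n$ when $r=s-1$.
\end{theorem}

For example, an $n$-vertex $K_4$-saturated graph has either exactly $n-2$ or at least $2n-7$ triangles. The case $s=3$ is known; see Barefoot et al.\ \cite{bcffh}. Cui and Ji \cite[Lemmas 4.2 and 4.3]{cj} proved the bound under the extra assumption that some vertex lies in exactly two copies of $K_{s-1}$. For $3\leq r\leq s-2$ we have not been able to prove (\ref{ideal}) for all $n$.

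In Section \ref{notation} we pass to the complement of $G$. Section \ref{section top} contains the proof of Theorem \ref{top}, which rests on a carefully chosen order for deleting vertices. In Section \ref{section lower} we combine this with a lower bound on shadows to prove Theorem \ref{main}. Two open problems are stated in Section \ref{problems}.

\section{Notation and critical graphs}\label{notation}

We write $S+x$ and $S-x$ for $S\cup\{x\}$ and $S\setminus\{x\}$. A graph is \emph{critical} if deleting any edge increases its independence number; isolated vertices are allowed. A critical graph is \emph{trivial} if it consists of one clique and some isolated vertices.

From now on $\Gamma$ is a critical graph with vertex set $V$ and independence number $\alpha$, and $\tau=|V|-\alpha$ is the least size of a vertex cover. If $G$ is $K_s$-saturated with $n\geq s$ vertices, then its complement $\Gamma$ is critical, with
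\begin{equation}\label{dictionary}
\alpha=s-1,\qquad \tau=n-s+1.
\end{equation}
Moreover, $\Gamma$ is trivial if and only if $G\cong J_{n,s}$.

A maximum independent set of $\Gamma$ is called a \emph{facet}, and $\cF$ is the family of all facets. A \emph{ridge} of an edge $xy$ is a set $R$ such that $R+x$ and $R+y$ are facets. Criticality says that every edge has a ridge. Note that a ridge of $xy$ contains no neighbor of $x$ or $y$.

For a nonempty family $X$ of $\alpha$-sets, let $V(X)$ be its union, and put
\[
\tau(X)=|V(X)|-\alpha.
\]
A vertex \emph{splits} $X$ if it lies in some but not all members of $X$. The set of vertices that split $X$ is denoted by $D(X)$. Part (ii) of the next lemma is due to Hajnal \cite{hajnal}.

\begin{lemma}\label{families}
Let $X$ be a nonempty family of facets.
\begin{enumerate}[(i)]
\item For each $F\in X$, the set $F\cap D(X)$ is a maximum independent set of $\Gamma[D(X)]$.
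\item $|D(X)|\leq2\tau(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be the intersection of the members of $X$. No vertex of $C$ has a neighbor in $V(X)$, which gives (i). Part (ii) says that $|V(X)|+|C|\geq2\alpha$, and this holds when $|X|=1$. For any facet $F$, the set $C\cup(F\cap V(X))$ is independent, so $|C\setminus F|\leq|F\setminus V(X)|$. Hence adding $F$ to $X$ does not decrease $|V(X)|+|C|$.
\end{proof}

\begin{lemma}\label{connected}
Let $\Lambda$ be a connected critical graph that is not complete, and let $x$ be a vertex of $\Lambda$. Then the following hold in $\Lambda$.
\begin{enumerate}[(i)]
\item Every clique is disjoint from some maximum independent set.
\item At least two maximum independent sets contain $x$.
\item Some two maximum independent sets avoiding $x$ have at most $\alpha(\Lambda)-2$ common vertices.
\item Every neighbor of $x$ lies in some but not all of the maximum independent sets avoiding $x$.
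\end{enumerate}
\end{lemma}
\begin{proof}
Given a nonempty clique $Q$, choose an edge $uw$ with $u\in Q$ and $w\notin Q$. If $R$ is a ridge of $uw$, then $R+w$ avoids $Q$. This proves (i).

Every maximum independent set contains $x$ or a neighbor of $x$. So by (i), $x$ has two nonadjacent neighbors $y$ and $z$. For each neighbor $w$ of $x$, let $R_w$ be a ridge of $xw$. The set $R_w+w$ avoids $x$ and contains no neighbor of $x$ except $w$, which gives (iv). Finally $R_y\neq R_z$, since otherwise $R_y+y+z$ would be independent. Now $R_y+x$ and $R_z+x$ give (ii), while $R_y+y$ and $R_z+z$ give (iii).
\end{proof}

\section{Counting copies of $K_{s-1}$}\label{section top}

Call $U\subseteq V$ \emph{admissible} if it contains a facet. For such a set, partition $\cF$ into \emph{$U$-classes} by putting $F$ and $F'$ together when $F\setminus U=F'\setminus U$. The facets contained in $U$ form the \emph{inner class} $\cF(U)$. We will often use the following observation. If $xy$ is an edge of $\Gamma[U]$ with ridge $R$, then $R+x$ and $R+y$ lie in one $U$-class, which is split by both $x$ and $y$. This is the inner class if and only if $R\subseteq U$.

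There is one $V$-class, and deleting a vertex $v$ from $U$ divides in two each class that $v$ splits. Our aim is to gain two classes at nearly every step.

\begin{proposition}\label{ordering}
Let $\Gamma$ be nontrivial. There are a facet $I$ and an ordering $v_1,\dots,v_\tau$ of $V\setminus I$ with the following property, where $U_j=V\setminus\{v_1,\dots,v_{j-1}\}$. Every $v_j$ splits at least one $U_j$-class, and for all but at most two values of $j$ it splits at least two.
\end{proposition}

Pairs of facets $R+x$, $R+y$ with $y$ in a fixed facet were also used in \cite[Lemma 4.3]{cj}, where they are the edges of a forest.

\subsection{Removable vertices and traps}

Let $U$ be admissible. A vertex $v\in U$ is \emph{removable} from $U$ if $U-v$ is admissible and $v$ splits at least two $U$-classes. The set $U$ is \emph{closed} if every $U$-class other than the inner class has just one member.

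\begin{lemma}\label{removable}
If $U$ is admissible and not closed, then some vertex is removable from $U$.
\end{lemma}
\begin{proof}
Fix a facet $I\subseteq U$ and a $U$-class $X\neq\cF(U)$ with at least two members. Let $D=D(X)\subseteq U$ and $Z=D\setminus I$. By Lemma \ref{families}(i), $\Gamma[D]$ has two maximum independent sets. So $D$ is not independent, and $Z\neq\emptyset$.

Suppose no vertex of $Z$ is removable. For $z\in Z$ the set $U-z$ contains $I$, so $z$ splits no class except $X$. If $y\in I$ is adjacent to $z$, then $y$ and $z$ split a common class, and so $y\in D$. It follows that for each $F\in X$ the set
\[
F^*=(F\cap D)\cup(I\setminus D)
\]
is independent. By Lemma \ref{families}(i) we have $|F\cap D|\geq|I\cap D|$, so $F^*$ is a facet. As $F^*\subseteq U$ and $F^*\cap D=F\cap D$, every vertex of $Z$ also splits the inner class. This is a contradiction.
\end{proof}

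Deleting removable vertices arbitrarily may leave a large closed set. We now describe the configurations that must be avoided. A \emph{trap} is a set $A\subseteq V$ such that $\Gamma[A]$ is either a single edge or a connected noncomplete graph, and for which there is a set $S\subseteq V\setminus A$, called its \emph{base}, satisfying
\begin{equation}\label{trap}
F,F'\in\cF,\quad F\neq F',\quad F\setminus A=F'\setminus A
\quad\Longrightarrow\quad F\setminus A=S.
\end{equation}
By (\ref{trap}), every ridge $R$ of an edge of $\Gamma[A]$ has $R\setminus A=S$. Hence $S$ is independent and has no neighbor in $A$, and $\Gamma[A]$ is critical with independence number $\alpha-|S|$.

If $A$ is noncomplete, put $\widehat A=A$. If $A$ is an edge, put
\[
\widehat A=\{u\in V\setminus S: S+u\in\cF\},
\]
which is a clique containing $A$. The trap $A$ is \emph{sealed} in an admissible set $U$ if $A\subseteq U$ and every neighbor of $A$ in $U$ belongs to $\widehat A$. In particular, a noncomplete trap sealed in $U$ is a component of $\Gamma[U]$.

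\begin{lemma}\label{sealed}
Let $A$ be a trap with base $S$ that is sealed in $U$. Then $\cF(U)$ consists of the sets $S\cup M$, where $M$ is a maximum independent set of $\Gamma[\widehat A\cap U]$. Consequently $D(\cF(U))=\widehat A\cap U$, and if $A$ is an edge, then any two members of $\cF(U)$ intersect in the $(\alpha-1)$-set $S$.
\end{lemma}
\begin{proof}
Let $F\in\cF(U)$. If $A$ is noncomplete, then $F\setminus A$ has no neighbor in $A$, so it forms a facet with each maximum independent set of $\Gamma[A]$. There are at least two of these, and (\ref{trap}) gives $F\setminus A=S$.

If $A=\{a,b\}$ is an edge, then $F$ contains $a$ or a neighbor of $a$. So $F$ meets the clique $\widehat A$ in exactly one vertex $u$. Both $F-u+a$ and $F-u+b$ are facets, and (\ref{trap}) gives $F-u=S$.

Thus every member of $\cF(U)$ has the stated form. As $\cF(U)$ is nonempty, $S\subseteq U$, and so every set of that form is in $\cF(U)$. Finally, $\Gamma[\widehat A\cap U]$ is critical and has no isolated vertex, so each of its vertices splits $\cF(U)$.
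\end{proof}

\begin{lemma}\label{start}
If $\Gamma$ is connected and not complete, then for every $v\in V$ the set $V-v$ is admissible and no trap is sealed in it.
\end{lemma}
\begin{proof}
Admissibility follows from Lemma \ref{connected}(i). Suppose a trap $A$ with base $S$ is sealed in $V-v$. By Lemmas \ref{connected}(iii) and \ref{sealed}, $A$ is not an edge, so it is a component of $\Gamma-v$. By Lemmas \ref{connected}(iv) and \ref{sealed}, $A$ contains every neighbor of $v$. Since $\Gamma$ is connected, $A=V-v$. Also $S\subseteq V-v$, so $S=\emptyset$. Two facets containing $v$, which exist by Lemma \ref{connected}(ii), now contradict (\ref{trap}).
\end{proof}

The next lemma shows that we can avoid sealing a trap until only two facets remain in the inner class.

\begin{lemma}\label{step}
Suppose $U$ is admissible and not closed, and no trap is sealed in $U$. Then there is a vertex $v$, removable from $U$, such that either no trap is sealed in $U-v$, or $|\cF(U-v)|=2$.
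\end{lemma}
\begin{proof}
Suppose not. Then for every removable $v$, some trap is sealed in $U-v$ and $|\cF(U-v)|\geq3$. Using Lemma \ref{removable}, choose a removable vertex $p$ and a trap $A$ sealed in $U-p$ so that $|A|$ is as small as possible. Let $S$ be the base of $A$, and let $Q$ be the set of neighbors of $p$ in $A$. As $A$ is not sealed in $U$, we have $Q\neq\emptyset$ and $p\notin\widehat A$. By Lemma \ref{sealed}, $p\notin S$.

We first show that some $x\in Q$ is removable from $U$. Each $x\in Q$ splits $\cF(U-p)$, so it splits $\cF(U)$ and $U-x$ is admissible. It is therefore enough to find $x\in Q$ such that $xp$ has a ridge not contained in $U$. Assume instead that for every $x\in Q$ the edge $xp$ has a ridge $R_x\subseteq U$. Then $R_x+x\in\cF(U-p)$, and Lemma \ref{sealed} applies to this facet.

If $A$ is an edge, we get $R_x=S$ and so $p\in\widehat A$, a contradiction. If $A$ is noncomplete, we get $(R_x+p)\setminus A=S+p$ for all $x\in Q$. By (\ref{trap}), the sets $R_x$ all coincide. Hence $Q$ is a clique, and $p$ has no neighbor in $S$. By Lemma \ref{connected}(i), some maximum independent set $M$ of $\Gamma[A]$ avoids $Q$. Then $(S\cup M)+p$ is an independent set of size $\alpha+1$, again a contradiction.

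Fix a removable $x\in Q$, and let $A'$ be a trap sealed in $U-x$, with base $S'$. As before, $x\notin\widehat{A'}$. Let
\[
\cG=\{F\in\cF(U-p):x\notin F\}=\{F\in\cF(U-x):p\notin F\}.
\]
This family is nonempty because $x$ splits $\cF(U-p)$. Its members contain $S'$, so $p\notin S'$. We compare the two descriptions of $\cG$ given by Lemma \ref{sealed}.

\medskip
\noindent\textit{Case 1}: $A$ is an edge.
\medskip

Since $|\cF(U-p)|\geq3$, the family $\cG$ has at least two members, and any two intersect in the $(\alpha-1)$-set $S$. If $A'$ is an edge, it follows that $S'=S$ and so $x\in\widehat A=\widehat{A'}$, a contradiction. If $A'$ is noncomplete, apply Lemma \ref{connected}(iii) to $\Gamma[A']$, at the vertex $p$ if $p\in A'$ and at any vertex otherwise. This gives two members of $\cG$ with at most $\alpha-2$ common vertices, also a contradiction.

\medskip
\noindent\textit{Case 2}: $A$ is noncomplete.
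\medskip

By Lemma \ref{connected}(iii), two members of $\cG$ have at most $\alpha-2$ common vertices, so $A'$ is noncomplete as well. If $p\notin A'$, then $\cG=\cF(U-x)$ and $A'=D(\cG)\subseteq A-x$. This contradicts the minimality of $|A|$, so $p\in A'$.

By Lemma \ref{connected}(iv), every neighbor of $x$ in $A$ splits $\cG$, and hence lies in $A'$. Each component of $\Gamma[A-x]$ contains such a neighbor, and $A'$ is a component of $\Gamma[U-x]$. Therefore $A-x\subseteq A'-p$. The same argument with $(A,x)$ and $(A',p)$ interchanged gives the reverse inclusion.

By Lemma \ref{connected}(ii), two members of $\cF(U-x)$ contain $p$. They differ only inside $A'-p=A-x$. Since $p\notin A\cup S$, this contradicts (\ref{trap}) for $A$.
\end{proof}

\subsection{Proof of Proposition \ref{ordering}}

Isolated vertices belong to every facet and may be discarded, so assume $\Gamma$ has none. Starting from $V$, we delete vertices one at a time until a facet $I$ remains. Each $v_j$ has a neighbor in $I\subseteq U_j$, so it automatically splits a $U_j$-class. Call the deletion of $v_j$ \emph{weak} if $v_j$ splits only one $U_j$-class. There are two situations in which we can finish from the current set $U$ with at most one weak deletion.

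\medskip
\noindent\textit{Situation 1}: $U$ is admissible and $|\cF(U)|\leq2$.
\medskip

By Lemma \ref{removable}, we can delete removable vertices until we reach a closed set $U'$. Every edge of $\Gamma[U']$ is then the symmetric difference of two members of $\cF(U')$, so there is at most one edge. If there is none, then $U'$ is a facet. Otherwise, deleting one end of the edge leaves a facet.

\medskip
\noindent\textit{Situation 2}: $U$ is closed and at least two components of $\Gamma[U]$ have an edge.
\medskip

Partition $U$ into sets $A_1$ and $A_2$, each spanning an edge, with no edges between them. The members of $\cF(U)$ are the unions of a maximum independent set of $\Gamma[A_1]$ with one of $\Gamma[A_2]$. As $U$ is closed, all ridges of edges of $\Gamma[U]$ lie in $U$. Fix a facet $I\subseteq U$ and vertices $a_i\in A_i\setminus I$. Each $a_i$ has a neighbor in $I$, so it splits $\cF(U)$. Delete $a_1$, then $a_2$, and then the rest of $U\setminus I$ in any order.

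Consider the deletion of a vertex $z\in A_i\setminus I$ with $z\neq a_1$. Let $y\in I$ be a neighbor of $z$, and let $R$ be a ridge of $zy$. Replacing $R\cap A_{3-i}$ by any maximum independent set of $\Gamma[A_{3-i}]$ again gives a ridge of $zy$. Hence $zy$ has a ridge containing $a_{3-i}$ and a ridge avoiding it. Since $a_{3-i}$ has already been deleted, $z$ splits two classes.

\medskip

If $\Gamma$ is disconnected, then $U=V$ is in Situation 2 and we are done. Otherwise $\Gamma$ is connected and not complete. Delete any vertex $v_1$; this is one weak deletion. By Lemma \ref{start}, no trap is sealed in $V-v_1$. Applying Lemma \ref{step} repeatedly, with no further weak deletion, we reach either Situation 1 or a closed set $U$ in which no trap is sealed.

In the latter case, we are done if $\Gamma[U]$ has no edges or if $U$ is in Situation 2. Suppose then that exactly one component $A$ of $\Gamma[U]$ has an edge, and let $S=U\setminus A$. Two distinct facets that agree outside $A$ lie in one $U$-class. This must be the inner class, so both meet $V\setminus A$ in $S$. If $A$ is noncomplete, it is therefore a trap sealed in $U$. If $A$ is a clique, then any edge $A_0\subseteq A$ is a trap with base $S$ and $A\subseteq\widehat{A_0}$, so $A_0$ is sealed in $U$. Both are impossible, and the proof is complete.
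\hfill\rule{0.5em}{0.5em}

\subsection{Proof of Theorem \ref{top}}

We prove a stronger statement, which is needed in the next section.

\begin{lemma}\label{four}
If $\Gamma$ is nontrivial, then every partition of $\cF$ into nonempty families $X_1,\dots,X_k$ satisfies
\[
\sum_{i=1}^k\bigl(4\tau(X_i)+1\bigr)\geq2\tau-1.
\]
\end{lemma}
\begin{proof}
For $v\in V$, define $\chi_v:\cF\to\R$ by $\chi_v(F)=1$ if $v\in F$ and $\chi_v(F)=0$ otherwise. Take the ordering from Proposition \ref{ordering}, and let $T$ be the set of indices $j$ for which $v_j$ splits at least two $U_j$-classes. For each $j\in T$, fix two such classes. Some $u_j\in\{v_1,\dots,v_{j-1}\}$ lies in all members of one of them and in no member of the other. We claim that the functions
\[
1,\qquad \chi_{v_j}\quad(1\leq j\leq\tau),\qquad \chi_{v_j}\chi_{u_j}\quad(j\in T)
\]
are linearly independent.

In a nontrivial linear relation, let $j$ be the largest index that occurs. The constant term and the terms with smaller index are constant on every $U_j$-class. If $j\notin T$, this contradicts the fact that $v_j$ splits a class. If $j\in T$, the terms with index $j$ sum to $\chi_{v_j}(b+c\chi_{u_j})$ for some $(b,c)\neq(0,0)$. The two chosen classes give $b=0$ and $b+c=0$, a contradiction. Hence the span $\Phi$ of these functions has dimension $1+\tau+|T|\geq2\tau-1$.

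Now restrict to a part $X_i$. If $v\notin D(X_i)$, then $\chi_v$ is constant on $X_i$. So the restriction of $\Phi$ lies in the span of $1$, the functions $\chi_v$ with $v\in D(X_i)$, and the products $\chi_{v_j}\chi_{u_j}$ with $v_j\in D(X_i)$. By Lemma \ref{families}(ii), its dimension is at most $1+2|D(X_i)|\leq1+4\tau(X_i)$. A function on $\cF$ is determined by its restrictions to the parts, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
Let $\Gamma$ be the complement of $G$, and apply Lemma \ref{four} to the partition of $\cF$ into single facets. By (\ref{dictionary}),
\[
N_{s-1}(G)=|\cF|\geq2\tau-1=2n-2s+1.
\]
\end{proof}

\section{Counting smaller cliques}\label{section lower}

For a nonempty family $X$ of $\alpha$-sets and an integer $t\geq0$, define
\[
\rho_t(X)=\min\sum_{i=1}^k\bigl(t\,\tau(X_i)+1\bigr),
\]
where the minimum is over all partitions of $X$ into nonempty families $X_1,\dots,X_k$. Note that $\rho_0(X)=1$, and that Lemma \ref{four} says $\rho_4(\cF)\geq2\tau-1$. These numbers control the shadows of $X$.

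\begin{proposition}\label{shadow}
Let $X$ be a nonempty family of $\alpha$-subsets of $V$, and let $1\leq r<\alpha$. The number of $r$-sets contained in a member of $X$ is at least
\[
\sum_{t=0}^r\rho_t(X)\binom{\alpha-1-t}{r-t}.
\]
\end{proposition}

The proof combines known tools. Cutting by generic linear forms is standard in the theory of face rings \cite{stanley}. Lemma \ref{sparse} is the usual rank argument for count matroids, and Lemma \ref{linear} is a form of a theorem of Whiteley \cite{whiteley}. The use of matroid partition in Lemma \ref{forms} follows Nagel and Trok \cite{nt}. We give the proofs, assuming only Hall's theorem and the following result \cite{edmonds}.

\begin{theorem}[Edmonds]\label{edmonds}
A finite list of vectors can be partitioned into $t$ linearly independent sublists if and only if the length of every sublist is at most $t$ times its rank.
\end{theorem}

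\subsection{Proof of Proposition \ref{shadow}}

For $t\geq1$, call a family $Y$ of $\alpha$-sets \emph{$t$-sparse} if $|Y'|\leq t\,\tau(Y')+1$ for every nonempty $Y'\subseteq Y$.

\begin{lemma}\label{sparse}
Every nonempty family $X$ of $\alpha$-sets has a $t$-sparse subfamily with at least $\rho_t(X)$ members.
\end{lemma}
\begin{proof}
Let $Y$ be a maximal $t$-sparse subfamily. Call a nonempty $Y'\subseteq Y$ \emph{tight} if $|Y'|=t\,\tau(Y')+1$. Single sets are tight. If $Y'$ and $Y''$ have a common member, then
\[
\tau(Y'\cup Y'')+\tau(Y'\cap Y'')\leq\tau(Y')+\tau(Y''),
\]
so the union of two intersecting tight families is tight. Hence the maximal tight families $Y_1,\dots,Y_k$ partition $Y$.

If $F\in X\setminus Y$, then by maximality some nonempty $Y'\subseteq Y$ satisfies $|Y'|\geq t\,\tau(Y'\cup\{F\})+1$. This forces $Y'$ to be tight and $F\subseteq V(Y')$. So $F$ can be added to some $Y_i$ without changing $V(Y_i)$. Doing this for every such $F$ gives a partition of $X$ whose sum is $\sum_i(t\,\tau(Y_i)+1)=|Y|$.
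\end{proof}

Let $\theta_1,\dots,\theta_{\alpha-1}$ be linear forms on $\R^V$ whose coefficients are algebraically independent over $\mathbb{Q}$. For $1\leq j\leq\alpha$ and $W\subseteq V$, let $L_j(W)$ be the space of vectors supported in $W$ on which $\theta_1,\dots,\theta_{j-1}$ vanish. All square submatrices of the coefficient matrix are nonsingular, so
\begin{equation}\label{dimension}
\dim L_j(W)=|W|-j+1\qquad\text{whenever }|W|\geq j-1.
\end{equation}
For an $\alpha$-set $F$, the line $L_\alpha(F)$ is spanned by the vector $p_F$ whose entries on $F$ are the signed maximal minors of the columns indexed by $F$.

\begin{lemma}\label{linear}
If $Y$ is $1$-sparse, then the vectors $p_F$ with $F\in Y$ are linearly independent.
\end{lemma}
\begin{proof}
The entries of the $p_F$ are integer polynomials in the coefficients of the forms. It is therefore enough to find one choice of $\alpha-1$ forms for which these vectors of minors are independent.

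Let $Y=\{F_1,\dots,F_k\}$ be nonempty and put $d=|V|-\alpha+1$, so that $k\leq d$. Take a $d\times|V|$ matrix in which row $i$ has support $F_i$ for $i\leq k$, the other rows have support $V$, and the nonzero entries are algebraically independent. Fix $i\leq k$, and delete row $i$ and the columns in $F_i$. This leaves a square matrix. For nonempty $Y'\subseteq Y\setminus\{F_i\}$, sparsity gives
\[
|V(Y')\setminus F_i|=\tau(Y'\cup\{F_i\})\geq|Y'|.
\]
By Hall's theorem, the determinant of the square matrix has a nonzero term, so it is nonzero.

It follows that the $d$ rows are independent, and that the only vectors in their span supported in $F_i$ are the multiples of row $i$. Choose $\alpha-1$ forms whose common kernel is this span. For these forms, the columns in $F_i$ have rank $\alpha-1$, and their vector of minors is a nonzero multiple of row $i$. This is the required choice.
\end{proof}

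\begin{lemma}\label{forms}
Let $Y$ be $t$-sparse and let $F\in Y$. Some homogeneous polynomial of degree $t$ is nonzero at $p_F$ and vanishes at $p_{F'}$ for all other $F'\in Y$.
\end{lemma}
\begin{proof}
Let $Y'\subseteq Y$ be nonempty, and let $d$ be the rank of the corresponding vectors. By Lemmas \ref{sparse} and \ref{linear}, $Y'$ has a partition $Y_1,\dots,Y_k$ with $\sum_i(\tau(Y_i)+1)\leq d$. Hence
\[
|Y'|\leq\sum_{i=1}^k\bigl(t\,\tau(Y_i)+1\bigr)\leq t(d-k)+k\leq td-(t-1).
\]
So Theorem \ref{edmonds} applies to the list in which $p_F$ occurs $t$ times and every other $p_{F'}$ occurs once. Each of the resulting $t$ independent sublists contains exactly one copy of $p_F$. For each sublist, choose a linear form that is nonzero at $p_F$ and vanishes at its other vectors. The product of these forms is the required polynomial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shadow}]
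Let $Z_j=\bigcup_{F\in X}L_j(F)$. Let $P_j(t)$ be the space of functions on $Z_j$ given by homogeneous polynomials of degree $t$, and put $h_j(t)=\dim P_j(t)$. We have $h_j(0)=1$. By Lemmas \ref{sparse} and \ref{forms}, $h_\alpha(t)\geq\rho_t(X)$ for all $t\geq0$.

Let $j<\alpha$ and $t\geq1$. By (\ref{dimension}), $\theta_j$ does not vanish identically on any $L_j(F)$, so multiplication by $\theta_j$ is an injection from $P_j(t-1)$ to $P_j(t)$. Its image lies in the kernel of the restriction map from $P_j(t)$ onto $P_{j+1}(t)$. Thus $h_j(t)\geq h_j(t-1)+h_{j+1}(t)$, and so
\[
h_j(t)\geq\sum_{i=0}^t h_{j+1}(i).
\]
Applying this for $j=r,\dots,\alpha-1$ gives
\[
h_r(r)\geq\sum_{t=0}^r h_\alpha(t)\binom{\alpha-1-t}{r-t}\geq\sum_{t=0}^r\rho_t(X)\binom{\alpha-1-t}{r-t}.
\]

It remains to bound $h_r(r)$ from above. Let $q$ be homogeneous of degree $r$, and let $|W|\geq r$. We claim that if $q$ vanishes on the line $L_r(\sigma)$ for every $r$-set $\sigma\subseteq W$, then $q$ vanishes on $L_r(W)$. This is clear for $|W|=r$. If $|W|>r$, then by induction $q$ vanishes on $L_r(W-w)$ for each $w\in W$. By (\ref{dimension}), these are distinct hyperplanes of $L_r(W)$. There are more than $r$ of them, which proves the claim.

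Consequently, a member of $P_r(r)$ is determined by its values at one nonzero point of each line $L_r(\sigma)$, where $\sigma$ runs over the $r$-sets contained in a member of $X$. So there are at least $h_r(r)$ such sets.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We need one more consequence of criticality.

\begin{lemma}\label{one}
For every critical graph $\Gamma$, we have $\rho_1(\cF)\geq\tau+1$.
\end{lemma}
\begin{proof}
Take a partition $X_1,\dots,X_k$ attaining $\rho_1(\cF)$, with $k$ as small as possible. Let $xy$ be an edge with ridge $R$. If $R+x\in X_i$ and $R+y\in X_j$ with $i\neq j$, then $V(X_i)$ and $V(X_j)$ share at least $\alpha-1$ vertices. So $\tau(X_i\cup X_j)\leq\tau(X_i)+\tau(X_j)+1$, and merging the two parts contradicts the choice of the partition.

Hence every edge lies inside some $V(X_i)$. Choose $F_i\in X_i$ for each $i$. As $F_i$ is independent, the union of the sets $V(X_i)\setminus F_i$ is a vertex cover. Therefore $\sum_i\tau(X_i)\geq\tau$, and the lemma follows since $k\geq1$.
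\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $r=s-1$, each of the three binomial coefficients is at most $1$, and the result follows from Theorem \ref{top}. Assume $r\leq s-2$, and let $\Gamma$ be the complement of $G$. Then $\Gamma$ is nontrivial and $r<\alpha$.

For a fixed partition of $\cF$, the sum $\sum_i(t\,\tau(X_i)+1)$ is a nondecreasing affine function of $t$. By Lemmas \ref{one} and \ref{four}, it is at least $\tau+1$ at $t=1$ and at least $2\tau-1$ at $t=4$. Hence
\[
\rho_t(\cF)\geq\tau+1+\frac{\tau-2}{3}\min\{t-1,3\}\qquad\text{for all }t\geq1.
\]
Every $r$-subset of a facet is an $r$-clique of $G$. Using Proposition \ref{shadow} and the identity $\sum_{t=j}^r\binom{\alpha-1-t}{r-t}=\binom{\alpha-j}{r-j}$, we obtain
\[
N_r(G)\geq\binom{\alpha}{r}+\tau\binom{\alpha-1}{r-1}+\frac{\tau-2}{3}\sum_{j=2}^4\binom{\alpha-j}{r-j}.
\]
By (\ref{dictionary}), the first two terms add up to $f_{r,s}(n)$ and $\tau-2=n-s-1$. This is the stated bound.
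\end{proof}

\section{Open Problems}\label{problems}

The factor $3$ in Theorem \ref{main} comes from the coefficient $4$ in Lemma \ref{four}. We expect that the bound of Theorem \ref{cui ji} needs no assumption on $n$.

\begin{problem}
Let $3\leq r\leq s-2$. Does (\ref{ideal}) hold for every $n\geq s+2$ and every $n$-vertex $K_s$-saturated graph other than $J_{n,s}$?
\end{problem}

For large $n$, Cui and Ji \cite{cj} showed that every graph attaining (\ref{ideal}) is the join of $K_{s-3}$ with a blow-up of the $5$-cycle. This fails for small $n$. For $3\leq k\leq s-1$, the join of $K_{s-1-k}$ with the complement of $C_{2k+1}$ is $K_s$-saturated. It has $n=s+k$ vertices and $2k+1=2n-2s+1$ copies of $K_{s-1}$. The join of $K_{s-3}$ with the Petersen graph also gives equality.

\begin{problem}
Find all graphs for which equality holds in Theorem \ref{top}.
\end{problem}

\end{document}
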